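\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle_*}
\newcommand{\dual}[2]{\left\langle #1,#2\right\rangle_{\partial\Omega}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

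\title[Neumann--Poincar\'e eigenvalues in hyperbolic spaces]
{Geodesic balls minimise the first Neumann--Poincar\'e eigenvalue in every hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a real, complex or quaternionic hyperbolic space, or the Cayley hyperbolic plane, of real dimension $d\ge3$. Let $\Omega\subset M$ be a bounded connected Lipschitz domain and $B$ a geodesic ball of the same volume. We prove that the upper min--max values of the Neumann--Poincar\'e operator on densities of mean zero satisfy
$$
 \sum_{j=1}^d\frac1{\frac12-\lambda_j^+(\Omega)}\ge\frac d{\frac12-\lambda_1^+(B)}.
$$
Hence $\lambda_1^+(\Omega)\ge\lambda_1^+(B)$, and only geodesic balls give equality in either bound. This settles the counterpart of the $1/6$-conjecture in these spaces, with no assumption of symmetry, convexity or closeness to a ball. The main new tool is a sharp inequality between the Dirichlet energy of a map $M\to\R^d$ and the divergence of an associated vector field. It yields a Hashin--Shtrikman inequality in negative curvature. It also shows that geodesic balls uniquely minimise the trace of the polarization tensor of a perfect conductor of given volume.
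\end{abstract}

\maketitle

\section{Introduction}

A charge on the boundary of a domain creates a field whose energy lies partly inside the domain and partly outside. The Neumann--Poincar\'e operator measures this division: an eigenvalue $\lambda$ corresponds to a field with the fraction $\frac12-\lambda$ of its energy inside \cite{KPS}. The same numbers determine the quasistatic plasmonic resonances of the domain \cite{Grieser}. The construction needs only a Green function, so it is available on Riemannian manifolds \cite{MT}.

The equilibrium charge has eigenvalue $1/2$. We write $\lambda_1^+(\Omega)\ge\lambda_2^+(\Omega)\ge\cdots$ for the upper min--max values on its orthogonal complement. Miyanishi and Suzuki \cite{MS} conjectured that balls minimise $\lambda_1^+$ in $\R^3$, where their value is $1/6$. The first variation at the sphere was studied in \cite{AKMU}. Colbrook and Sadeghi \cite{CS} proved the conjecture in $\R^d$ for all $d$, together with a bound for the sum of the first $d$ values. Ando, Kang, Miyanishi and Putinar \cite{AKMP} obtained the Euclidean inequalities for longer sums. They also developed the theory on space forms, where they computed the spectra of geodesic balls and proved rigidity under symmetry or local hypotheses. To our knowledge, the comparison between a geodesic ball and an arbitrary domain has remained open in every curved space of dimension at least three.

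We prove this comparison in all rank-one symmetric spaces of noncompact type of dimension at least three. There are no dilations in these spaces, so we fix the volume. Let $B_r$ be a geodesic ball of radius $r$, and put
$$
 g(r):=\frac{|B_r|}{|\partial B_r|}.
$$

\begin{theorem}[Main theorem]\label{thm:main}
Let $M$ be a rank-one symmetric space of noncompact type of dimension $d\ge3$. Let $\Omega\subset M$ be a bounded connected Lipschitz domain, and define $R$ by $|B_R|=|\Omega|$. Then
\begin{equation}\label{eq:main-sum}
 \sum_{j=1}^d\frac1{\frac12-\lambda_j^+(\Omega)}\ge\frac d{g'(R)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:main-max}
 \lambda_1^+(\Omega)\ge\lambda_1^+(B_R)=\frac12-g'(R).
\end{equation}
Each inequality is an equality exactly when $\Omega$ is a geodesic ball.
\end{theorem}

If the largest sectional curvature is $-1$, then \eqref{eq:main-max} reads
$$
 \lambda_1^+(\Omega)\ge\frac12-\frac{R\coth R-1}{\sinh^2R}\quad\text{in }\R H^3,
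 \qquad
 \lambda_1^+(\Omega)\ge\frac12-\frac1{2n\cosh^2R}\quad\text{in }\mathbb CH^n.
$$
In every case the bound increases from the Euclidean constant $(d-2)/(2d)$ to $1/2$ as $R$ runs over $(0,\infty)$.

The proof uses the harmonic functions $\phi_i=g(r)\theta_i$, where $(r,\theta)$ are polar coordinates about a point $o$. These are the trial functions used for the Steklov problem in \cite{BS}, and $o$ is chosen by Weinberger's centring argument \cite{Weinberger}. Let $\psi_i$ be the boundary charge whose potential equals $\phi_i$ in $\Omega$. Let $P$ and $D$ be the matrices of the total and the interior energies of these charges. The left-hand side of \eqref{eq:main-sum} is at least $\Tr(D^{-1}P)$, so we must bound $P$ from below.

For this we use the Gram matrix technique of \cite{CS}. There the $\psi_i$ are paired with the components of the unit normal, whose energies add up to $|\Omega|$. That identity comes from translation invariance, and $M$ has no parallel vector fields. We construct vector fields $E_1,\dots,E_d$ for which
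\begin{equation}\label{eq:intro-div}
 \int_M\Bigl(\dv\sum_{i=1}^dv_iE_i\Bigr)^2\le\sum_{i=1}^d\int_M|\nabla v_i|^2,
\end{equation}
with equality when $v_i=\alpha(r)\theta_i$. The energies of the charges $n_i=\langle E_i,\nu\rangle$ then add up to at most $|\Omega|$. If $C$ is the matrix of mutual energies of the $n_i$ and the $\psi_j$, a Schur complement gives
$$
 \Tr(CP^{-1}C)\le|\Omega|.
$$

In Euclidean space the corresponding matrices $C$ and $D$ are scalar. Here both depend on the shape of $\Omega$, and the remaining step is the estimate
$$
 \Tr(CD)\le\frac{g'(R)}d\,|\Omega|^2.
$$
We prove it by a matrix form of Weinberger's mass transplantation, a device also used for reciprocal sums of Neumann eigenvalues in \cite{HLT}. The estimate is strict unless $\Omega$ is a ball, and this gives the equality statement.

\section{Polar geometry, layer potentials and the ball}\label{sec:energy}

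We have $M=\mathbb KH^n$ with $n\ge2$, where $\mathbb K$ has real dimension $k\in\{1,2,4,8\}$ and $d=kn\ge3$. We scale the metric so that the largest sectional curvature is $-1$. Put
$$
 m=d-1,\qquad p=k-1,\qquad s=\sinh r,\qquad c=\cosh r,\qquad w=\frac1{sc}.
$$
Note that $m-p\ge2$.

Fix $o\in M$, identify $T_oM$ with $\R^d$, and let $\Sph$ be its round unit sphere. For $\theta\in\Sph$, let $\Pi_\theta$ be the orthogonal projection onto the $\mathbb K$-line through $\theta$. The $\mathbb K$-lines meet $\Sph$ in the fibres of the Hopf fibration. This is a Riemannian submersion whose fibres are equidistant great $p$-spheres \cite{GWZ}. When $p=0$, all tangent vectors of $\Sph$ are horizontal.

In polar coordinates the metric of $M$ multiplies horizontal lengths on $\Sph$ by $s$ and vertical lengths by $sc$; see \cite{AS}. Thus the volume element is $J\dd r\dd\theta$ with $J=s^mc^p$, and
\begin{equation}\label{eq:gradient}
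 |\nabla u|^2=(u')^2+w^2|\nabla_\Sph u|^2+c^{-2}|\nabla_\hor u|^2,
\end{equation}
where $u'=\partial_ru$ and the last two norms are round. We write $\Delta_\Sph=\Delta_\hor+\Delta_\ver$, where $\Delta_\ver$ is the Laplacian along the fibres. These operators commute \cite{BBB}. The mean curvature of $\partial B_r$ is
$$
 H=J'/J=m\coth r+p\tanh r.
$$
Each coordinate $\theta_i$ is an eigenfunction of $-w^2\Delta_\Sph-c^{-2}\Delta_\hor$, with eigenvalue
\begin{equation}\label{eq:Lambda1}
 \Lambda_1=mw^2+\frac{m-p}{c^2}=\frac m{s^2}-\frac p{c^2}=-H'.
\end{equation}

Since the fibres are equidistant, $|\Pi_\theta\xi|$ is constant as $\xi$ runs over a fibre. Summing over an orthonormal basis of the line through $\xi$ gives
\begin{equation}\label{eq:isoclinic}
 |\Pi_\theta\xi|^2=\frac1k\Tr(\Pi_\theta\Pi_\xi)\qquad(\theta,\xi\in\Sph).
\end{equation}
This expression is symmetric in $\theta$ and $\xi$, so the mean of $\Pi_\theta$ over $\Sph$ is $(k/d)I$.

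The function $g=J^{-1}\int_0^rJ$ satisfies
\begin{equation}\label{eq:g-ode}
 g'+Hg=1.
\end{equation}
With $z=\tanh^2r$, the substitution $\sinh\rho=\sigma s$ in $\int_0^rJ(\rho)\dd\rho$ gives
\begin{equation}\label{eq:F}
 g=F(z)\tanh r,\qquad
 F(z)=\int_0^1\sigma^m\bigl(1-(1-\sigma^2)z\bigr)^{(p-1)/2}\dd\sigma.
\end{equation}
Hence
\begin{equation}\label{eq:g-F}
 g/s=\sqrt{1-z}\,F,\qquad gw=(1-z)F,\qquad g'=(1-z)(F+2zF_z).
\end{equation}

\begin{lemma}[Radial profile]\label{lem:g}
The functions $g'$, $gw$ and $g/s$ are positive and strictly decreasing on $(0,\infty)$, and they tend to $1/d$ as $r\to0$. If $p=0$, then $g'\le g/s$. If $p\ge1$, then $g'\le gw$.
\end{lemma}

\begin{proof}
The limits follow from $F(0)=1/d$. If $p\ge1$, then $F_z\le0$, so \eqref{eq:g-F} shows that $g/s$ and $gw$ decrease strictly and that $g'\le gw$.

If $p=0$, then $g/s=\int_0^1\sigma^m(1+\sigma^2s^2)^{-1/2}\dd\sigma$ decreases strictly, and so does $gw$. The function $f=s/(mc+1)$ satisfies
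$$
 f'+Hf=1-\frac{(m-1)(c-1)}{(mc+1)^2}\le1.
$$
Integrating $(Jf)'\le J$ gives $f\le g$. Therefore $g'=1-mcg/s\le g/s$.

It remains to treat $g'$ for general $p$. Put $u=H/(H^2-H')$. Then
$$
 u'+Hu-1=\frac{HH''-2H'^2}{(H^2-H')^2},\qquad
 \frac12HH''-H'^2=\frac{m^2}{s^2}-\frac{p^2}{c^2}+3mpw^2>0.
$$
Thus $(Ju)'>J$, and so $g<u<1/H$. By \eqref{eq:g-ode}, $g'>0$ and $g''=(H^2-H')g-H<0$.
\end{proof}

The spectrum of $-\Delta$ on $M$ is bounded away from zero, so we may give $H^1(M)$ the norm $\norm{\nabla u}_{L^2}$. For $\varphi\in H^{-1/2}(\partial\Omega)$, the single-layer potential $S\varphi\in H^1(M)$ is defined by
$$
 \int_M\langle\nabla S\varphi,\nabla v\rangle=\dual\varphi v\qquad(v\in H^1(M)).
$$
Its kernel is the positive Green function $G$ of $M$. Every element of $H^{1/2}(\partial\Omega)$ is the trace of exactly one such potential, namely its extension of least energy. The energy inner product
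$$
 \ip\varphi\psi:=\dual\varphi{S\psi}=\int_M\langle\nabla S\varphi,\nabla S\psi\rangle
$$
defines an equivalent norm on $H^{-1/2}(\partial\Omega)$.

Let $\nu$ be the outward unit normal. The adjoint Neumann--Poincar\'e operator is
$$
 K^*\varphi(x)=-\operatorname{p.v.}\int_{\partial\Omega}\partial_{\nu_x}G(x,y)\varphi(y)\dd\sigma(y).
$$
By the jump relation \cite{MT}, the interior normal derivative of $S\varphi$ is $A\varphi$, where $A:=\frac12I-K^*$. Green's identity gives
\begin{equation}\label{eq:A}
 \ip{A\varphi}\psi=\int_\Omega\langle\nabla S\varphi,\nabla S\psi\rangle,
\end{equation}
so $A$ is self-adjoint. It preserves $\cH_0^*:=\{\varphi:\dual\varphi1=0\}$. We set
\begin{equation}\label{eq:minmax}
 \tau_j(\Omega):=\inf_{\substack{V\subset\cH_0^*\\ \dim V=j}}\ \max_{0\ne\varphi\in V}
 \frac{\ip{A\varphi}\varphi}{\norm\varphi_*^2},
 \qquad \lambda_j^+(\Omega):=\frac12-\tau_j(\Omega).
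\end{equation}
If $\partial\Omega$ is smooth, then $K^*$ is compact, and the nonzero $\lambda_j^+$ are its positive eigenvalues on $\cH_0^*$.

\begin{lemma}\label{lem:positive}
We have $\tau_1(\Omega)>0$. The equilibrium charge $\omega$, defined by $S\omega=1$ on $\partial\Omega$, is a nonzero positive measure.
\end{lemma}

\begin{proof}
Let $\varphi\in\cH_0^*$, and let $a$ be the mean of $S\varphi$ over $\Omega$. The trace and Poincar\'e inequalities on the connected domain $\Omega$ give
$$
 \norm\varphi_*^2=\dual\varphi{S\varphi-a}\le C_\Omega\norm\varphi_*\norm{\nabla S\varphi}_{L^2(\Omega)}.
$$
With \eqref{eq:A}, this proves $\tau_1>0$. By truncation, $S\omega$ has least energy among functions with trace at least $1$. Hence $\dual\omega v\ge0$ whenever $v\ge0$.
\end{proof}

The spectrum of a ball in real hyperbolic space is computed in \cite{AKMP}. The following argument identifies the leading eigenvalues for every $\mathbb K$.

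\begin{proposition}[The ball]\label{prop:ball}
For every $R>0$,
$$
 \tau_1(B_R)=\cdots=\tau_d(B_R)=g'(R).
$$
\end{proposition}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $\ell\ge1$ which is also an eigenfunction of $-\Delta_\hor$, with eigenvalue $\mu_\hor$. Put $\mu=\ell(\ell+m-1)$. On each fibre, $Y$ is a polynomial of degree at most $\ell$, so its vertical eigenvalue is at most $\ell(\ell+p-1)$. Hence
$$
 \ell(m-p)\le\mu_\hor\le\mu.
$$
Let $\Lambda=\mu w^2+\mu_\hor c^{-2}$. Separation of variables gives
$$
 AY=\frac{\sigma_-}{\sigma_-+\sigma_+}Y,
$$
where $J(R)\sigma_-$ and $J(R)\sigma_+$ are the minima of $\int(f'^2+\Lambda f^2)J\dd r$ over $(0,R)$ and $(R,\infty)$ respectively, among $f\in L^2(J\dd r)$ with $f(R)=1$. The space $\cH_0^*$ has an orthogonal basis of such functions $Y$.

If $\ell=1$, then $\Lambda=\Lambda_1$ and the minimisers are multiples of $g$ and $1/J$. Thus $\sigma_-=g'/g$ and $\sigma_+=H$, evaluated at $R$. By \eqref{eq:g-ode}, the eigenvalue on this $d$-dimensional space is $g'(R)$.

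Let $\ell\ge2$. For $\gamma\ge1$, the functions $g^\gamma$ and $J^{-\gamma}$ solve $f''+Hf'=V_\mp f$, with
$$
 V_-=\gamma\Lambda_1+(\gamma^2-\gamma)(g'/g)^2,\qquad
 V_+=\gamma\Lambda_1+(\gamma^2-\gamma)H^2.
$$
By Lemma~\ref{lem:g} and \eqref{eq:Lambda1}, $(g'/g)^2\le\Lambda_1/m$ and $H^2\ge m\Lambda_1$. The quotient
$$
 q=\frac\Lambda{\Lambda_1}=\frac{\mu+\mu_\hor s^2}{m+(m-p)s^2}\ge\ell
$$
is monotone in $r$. Define $\gamma>1$ by $\gamma+(\gamma^2-\gamma)/m=\inf_{(0,R)}q$. Then $V_-\le\Lambda$ on $(0,R)$.

We claim that $q\le\gamma+m(\gamma^2-\gamma)$ on $(R,\infty)$. This is clear if $q$ is nonincreasing. Otherwise the infimum is $\mu/m$, so $\gamma=\ell$, and
$$
 q\le\frac\mu{m-p}\le\frac\mu2\le\ell+m\ell(\ell-1).
$$
Thus $\Lambda\le V_+$ on $(R,\infty)$. The minima increase with the potential, so $\sigma_-\ge\gamma g'/g$ and $\sigma_+\le\gamma H$ at $R$. The eigenvalue of $Y$ is therefore at least $g'(R)$.
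\end{proof}

\section{Harmonic coordinates and the polarization tensor}\label{sec:applied}

By \eqref{eq:Lambda1} and \eqref{eq:g-ode}, the functions $\phi_i:=g(r)\theta_i$ satisfy
$$
 \Delta\phi_i=(g'+Hg)'\theta_i=0
$$
away from $o$. They are continuous at $o$, hence harmonic on $M$. Let $\psi_i$ be the charge with $S\psi_i=\phi_i$ on $\partial\Omega$, and therefore in $\Omega$. Define
$$
 P_{ij}:=\ip{\psi_i}{\psi_j}=\dual{\psi_i}{\phi_j},\qquad
 D_{ij}:=\ip{A\psi_i}{\psi_j}=\int_\Omega\langle\nabla\phi_i,\nabla\phi_j\rangle.
$$
We call $P$ the polarization tensor, with base point $o$, of the grounded conductor $\Omega$.

The form of the metric gives $D=\int_\Omega\mathcal D$, where
\begin{equation}\label{eq:calD}
 \mathcal D(r,\theta)=u_1\,\theta\theta\T+u_2\,(\Pi_\theta-\theta\theta\T)+u_3\,(I-\Pi_\theta)
\end{equation}
and
$$
 u_1=(g')^2,\qquad u_2=(gw)^2,\qquad u_3=(g/s)^2.
$$
If $p=0$, the middle term of \eqref{eq:calD} vanishes, and we set $u_2:=u_1$ instead. By Lemma~\ref{lem:g}, the $u_i$ decrease strictly and
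\begin{equation}\label{eq:order}
 0<u_1\le u_2\le u_3.
\end{equation}
In particular $P\succeq D\succ0$ in the order of symmetric matrices.

\begin{proposition}[Ritz bound]\label{prop:ritz}
The base point $o$ can be chosen so that $\psi_1,\dots,\psi_d\in\cH_0^*$. For this choice,
\begin{equation}\label{eq:ritz}
 \sum_{j=1}^d\frac1{\tau_j(\Omega)}\ge\Tr(D^{-1}P).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi(r)=\int_0^rg$. By Lemma~\ref{lem:positive}, the $C^1$ function
$$
 o\longmapsto\int_{\partial\Omega}\Psi\bigl(\operatorname{dist}(o,x)\bigr)\dd\omega(x)
$$
tends to infinity at infinity. At a minimum its gradient $-\int g(r)\theta\dd\omega$ vanishes. Then
$$
 \dual{\psi_i}1=\ip{\psi_i}\omega=\int_{\partial\Omega}\phi_i\dd\omega=0.
$$
The Ritz values $t_1\le\cdots\le t_d$ of $A$ on the span of the $\psi_i$ are the eigenvalues of $P^{-1}D$. By \eqref{eq:minmax}, $\tau_j\le t_j$, which gives \eqref{eq:ritz}.
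\end{proof}

\section{A Hashin--Shtrikman inequality in negative curvature}\label{sec:HS}

In this section $o$ is arbitrary. Put
$$
 b(r):=\begin{cases}1/\cosh2r,&d=3,4,\\ 0,&d\ge5.\end{cases}
$$
On $M\setminus\{o\}=(0,\infty)\times\Sph$, define the bounded vector fields
\begin{equation}\label{eq:E}
 E_i:=\theta_i\,\partial_r+bw\,(e_i-\theta_i\theta),\qquad i=1,\dots,d,
\end{equation}
where $e_i-\theta_i\theta$ is regarded as tangent to the factor $\Sph$.

A map $v:M\setminus\{o\}\to\R^d$ decomposes as $v=\alpha\theta+\beta$, with $\alpha$ scalar and $\beta(r,\cdot)$ a tangent field on $\Sph$. Norms of $\beta$ and its derivatives are taken in the round metric. The vector field $X_v:=\sum_iv_iE_i=\alpha\partial_r+bw\beta$ has divergence
\begin{equation}\label{eq:divX}
 \dv X_v=\alpha'+H\alpha+bw\,\delta,\qquad \delta:=\dv_\Sph\beta.
\end{equation}

\begin{proposition}[Divergence inequality]\label{prop:div}
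There is a continuous function $\mathcal R>0$ on $(0,\infty)$ such that every $v\in C_c^\infty(M\setminus\{o\};\R^d)$ satisfies
\begin{equation}\label{eq:div}
 \int_M|\nabla v|^2\ge\int_M(\dv X_v)^2+\int_M\mathcal R(r)|\beta|^2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: estimates on the sphere.}
Fix $r$. In this step $\nabla$ is the round covariant derivative. For a unit tangent vector $e$,
$$
 \partial_ev=(\partial_e\alpha-\beta\cdot e)\,\theta+(\nabla_e\beta+\alpha e).
$$
Summing the squares over an orthonormal frame and integrating by parts gives
\begin{equation}\label{eq:round}
 \int_\Sph|\nabla_\Sph v|^2=\int_\Sph m\alpha^2+|\nabla\alpha|^2-4\nabla\alpha\cdot\beta+|\beta|^2+|\nabla\beta|^2.
\end{equation}
The fibres are totally geodesic, and $\nabla_ee$ is horizontal for every horizontal field $e$. Hence the trace of $\nabla\beta$ over a horizontal frame equals $\dv_\Sph\beta_\hor$. The same computation with a horizontal frame therefore gives
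\begin{equation}\label{eq:horizontal}
\begin{split}
 \int_\Sph|\nabla_\hor v|^2
 &=\int_\Sph(m-p)\alpha^2+|\nabla_\hor\alpha-2\beta_\hor|^2-3|\beta_\hor|^2+|\nabla_\hor\beta|^2\\
 &\ge\int_\Sph(m-p)\alpha^2-3|\beta|^2.
\end{split}
\end{equation}

The Ricci identity on $\Sph$ gives
$$
 \int_\Sph\delta^2-\Tr\bigl((\nabla\beta)^2\bigr)=(m-1)\int_\Sph|\beta|^2.
$$
For a real $m\times m$ matrix $Z$ with $m\ge2$, splitting into symmetric and skew parts shows that $\Tr(Z^2)\le|Z|^2$ and $(\Tr Z)^2-\Tr(Z^2)\le(m-1)|Z|^2$. It follows that
$$
 \int_\Sph|\nabla\beta|^2\ge\int_\Sph\delta^2-(m-1)|\beta|^2,\qquad
 \int_\Sph|\nabla\beta|^2\ge\int_\Sph|\beta|^2.
$$
Combining these with weights $b^2$ and $1-b^2$, we obtain
\begin{equation}\label{eq:bochner}
 \int_\Sph|\nabla\beta|^2\ge\int_\Sph b^2\delta^2+(1-mb^2)|\beta|^2.
\end{equation}

\emph{Step 2: elimination of $\alpha$.}
Put $U=(2-mb^2)w^2-3c^{-2}$. By \eqref{eq:gradient}, \eqref{eq:Lambda1} and \eqref{eq:round}--\eqref{eq:bochner},
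$$
 \int_M|\nabla v|^2\ge\int_M\alpha'^2+\Lambda_1\alpha^2+|\beta'|^2
 +w^2\bigl(|\nabla_\Sph\alpha|^2-4\nabla_\Sph\alpha\cdot\beta+b^2\delta^2\bigr)+U|\beta|^2.
$$
Since $\Lambda_1=-H'$, integration by parts in $r$ gives
\begin{equation}\label{eq:radial}
 \int_M(\alpha'+H\alpha)^2=\int_M\alpha'^2+\Lambda_1\alpha^2.
\end{equation}
For the cross term in the square of \eqref{eq:divX}, we use $J(\alpha'+H\alpha)=(J\alpha)'$ and integrate by parts in $r$ and on $\Sph$. This yields
$$
 \int_M(\dv X_v)^2=\int_M\alpha'^2+\Lambda_1\alpha^2+b^2w^2\delta^2+2\nabla_\Sph\alpha\cdot(bw\beta)'.
$$
Subtracting and completing the square in $w\nabla_\Sph\alpha$, we find
\begin{equation}\label{eq:reduced}
 \int_M|\nabla v|^2-(\dv X_v)^2\ge\int_M\mathcal F,\qquad
 \mathcal F:=|\beta'|^2-\Bigl|2w\beta+\frac{(bw\beta)'}w\Bigr|^2+U|\beta|^2.
\end{equation}

\emph{Step 3: a Hardy inequality for $\beta$.}
Let $f=\frac{m-1}2\coth r+\frac12\tanh r$. Then
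\begin{equation}\label{eq:W}
 W:=f'+Hf-f^2=\frac{(m-1)^2}{4s^2}+\frac3{4c^2}+\frac{m^2}4+pf\tanh r.
\end{equation}
For any smooth $h(r)$, the function $J^{-1}(Jh|\beta|^2)'$ has integral zero over $M$, so it may be added to $\mathcal F$.

Suppose that $d\ge5$, so that $b=0$. With $h=f$,
$$
 \mathcal F+J^{-1}(Jh|\beta|^2)'=|\beta'+f\beta|^2+\mathcal R|\beta|^2,\qquad
 \mathcal R=W-2w^2-3c^{-2}.
$$
As $m\ge4$, we have $W\ge9/(4s^2)+4$, and hence $\mathcal R>0$.

Suppose that $d\le4$, so that $b=1/\cosh2r$. Since $w=2/\sinh2r$,
$$
 b'=-w(1-b^2),\qquad(bw)'=-w^2(2-b^2).
$$
Thus $\mathcal F=|\beta'|^2-|b\beta'+wb^2\beta|^2+U|\beta|^2$. With $h=wb+(1-b^2)f$, expansion gives
$$
 \mathcal F+J^{-1}(Jh|\beta|^2)'=(1-b^2)\bigl|\beta'+(wb+f)\beta\bigr|^2+\mathcal R|\beta|^2,
$$
where
$$
 \mathcal R=(1-b^2)W+Hwb-mb^2w^2-3c^{-2}.
$$
Put $y=s^2$, so that $c^2=1+y$ and $b^{-1}=1+2y$. We use $Hw\ge m/y$, and then \eqref{eq:W} with $m\ge2$:
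\begin{align*}
 \frac{c^2}{b^2}\,\mathcal R
 &\ge4y(1+y)^2W+m(3+2y)-3(1+2y)^2\\
 &\ge(1+9y+12y^2+4y^3)+(6+4y)-3(1+2y)^2\\
 &=4+y+4y^3>0.
\end{align*}
In both cases \eqref{eq:div} follows from \eqref{eq:reduced}.
\end{proof}

Define
$$
 n_i:=\langle E_i,\nu\rangle\in L^\infty(\partial\Omega),\qquad
 N_{ij}:=\ip{n_i}{n_j},\qquad C_{ij}:=\ip{n_i}{\psi_j}.
$$
The charges $n_i$ need not have mean zero. We also set
$$
 \eta(r):=1-d\,b\,w\,g,\qquad Q(\theta):=\theta\theta\T-\frac1dI.
$$
By Lemma~\ref{lem:g}, $\eta$ is nondecreasing and $0<\eta\le1$ on $(0,\infty)$.

\begin{lemma}[Two traces]\label{lem:traces}
We have $\Tr N\le|\Omega|$ and
\begin{equation}\label{eq:C}
 C=\frac{|\Omega|}dI+\int_\Omega\eta\,Q.
\end{equation}
In particular, $C$ is symmetric and positive semidefinite, and $\Tr C=|\Omega|$.
\end{lemma}

\begin{proof}
For $v\in C_c^\infty(M\setminus\{o\};\R^d)$, Proposition~\ref{prop:div} gives
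$$
 \sum_i\dual{n_i}{v_i}=\int_\Omega\dv X_v\le|\Omega|^{1/2}\norm{\nabla v}_{L^2(M)}.
$$
Such maps are dense in $H^1(M;\R^d)$, because a point has zero capacity. The inequality between the outer terms thus holds for $v_i=Sn_i$. It then reads $\Tr N\le|\Omega|^{1/2}(\Tr N)^{1/2}$.

The field $\phi_jE_i$ is locally Lipschitz on $M$, so
$$
 C_{ij}=\dual{n_i}{\phi_j}=\int_\Omega\dv(\phi_jE_i).
$$
We have $\dv_\Sph\bigl(\theta_j(e_i-\theta_i\theta)\bigr)=\delta_{ij}-d\,\theta_i\theta_j$. By \eqref{eq:divX} and \eqref{eq:g-ode}, the matrix with entries $\dv(\phi_jE_i)$ is therefore
$$
 \theta\theta\T+bwg\,(I-d\,\theta\theta\T)=\eta\,\theta\theta\T+\frac{1-\eta}dI.
$$
This matrix is positive semidefinite with trace one, and its integral is \eqref{eq:C}.
\end{proof}

\begin{theorem}[Inverse-trace inequality]\label{thm:HS}
For every base point $o$,
\begin{equation}\label{eq:HS}
 \Tr(CP^{-1}C)\le|\Omega|.
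\end{equation}
\end{theorem}

\begin{proof}
We use the Schur complement argument of \cite[Section~4]{CS}. The block matrix
$$
 \begin{pmatrix}P&C\\ C&N\end{pmatrix}
$$
consists of the mutual energies of the charges $\psi_i$ and $n_i$, so it is positive semidefinite. Hence $CP^{-1}C\preceq N$. Now take traces and apply Lemma~\ref{lem:traces}.
\end{proof}

\section{The eigenvalue inequalities}\label{sec:spectral}

Let $B_R$ be centred at $o$, with $|B_R|=|\Omega|$. Put $\widetilde Q(\theta)=\Pi_\theta-(k/d)I$ and $\bar u(r)=d^{-1}\Tr\mathcal D$. Then \eqref{eq:calD} becomes
$$
 \mathcal D=\bar uI-(u_2-u_1)Q-(u_3-u_2)\widetilde Q.
$$
We add a term that cancels the trace-free part on $\partial B_R$. Define
$$
 \kappa_1=\frac{u_2(R)-u_1(R)}{\eta(R)},\qquad
 \kappa_2=\frac{u_3(R)-u_2(R)}{\eta(R)},
$$
which are nonnegative by \eqref{eq:order}, and set
$$
 \mathcal M(r,\theta):=\mathcal D(r,\theta)+\eta(r)\bigl(\kappa_1Q(\theta)+\kappa_2\widetilde Q(\theta)\bigr).
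$$
Thus $\mathcal M(R,\theta)=\bar u(R)I$.

\begin{lemma}\label{lem:monotone}
The matrix $\mathcal M(r,\theta)-\bar u(R)I$ is positive definite for $0<r<R$ and negative definite for $r>R$.
\end{lemma}

\begin{proof}
The matrix $\mathcal M$ is scalar on the range of each projection in \eqref{eq:calD}. It suffices to show that these scalars decrease strictly in $r$. If $d\ge5$, then $\eta=1$, and this follows from Lemma~\ref{lem:g}.

If $d\le4$, then either $p=0$ or $M=\mathbb CH^2$. In both cases $u_1=u_2$ and $F_z\ge0$. The scalars in question are
$$
 u_3-\frac kd\kappa_2\eta\qquad\text{and}\qquad
 \zeta:=u_1+\Bigl(1-\frac kd\Bigr)\kappa_2\eta.
$$
The first decreases strictly. For the second we use the variable $z$, and write $z_0=\tanh^2R$. Since $b=(1-z)/(1+z)$,
\begin{equation}\label{eq:eta}
 \eta=1-d\,\frac{(1-z)^2}{1+z}F,\qquad \eta_z\le3d(1-z)F.
\end{equation}

In $\mathbb CH^2$ we have $F=1/4$, $u_1=(1-z)^2/16$ and $u_3=(1-z)/16$. Hence
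$$
 \kappa_2=\frac{1-z_0^2}{16(3-z_0)}\le\frac1{32},\qquad
 \zeta_z\le(1-z)\Bigl(-\frac18+\frac3{64}\Bigr)<0.
$$

Now let $p=0$. By \eqref{eq:F}, $F$ is an integral of log-convex functions, so it is log-convex. Also $F(0)=1/d$ and $F_z(0)=1/(d(d+2))$. Therefore
$$
 F_z\ge\frac F{d+2}\ge\frac1{d(d+2)}.
$$
By \eqref{eq:g-ode} and \eqref{eq:g-F},
\begin{equation}\label{eq:gprime}
 1-mF=g'\ge(1-z)F\Bigl(1+\frac{2z}{d+2}\Bigr).
\end{equation}
Since $u_1=(1-mF)^2$, it follows from \eqref{eq:eta} and \eqref{eq:gprime} that
\begin{equation}\label{eq:zeta}
 \zeta_z\le m(1-z)F\Bigl(3\kappa_2-\frac2{d(d+2)}\Bigr).
\end{equation}
To bound $\kappa_2$, note that \eqref{eq:gprime} also gives
$$
 F\le\frac1{d-z},\qquad u_3-u_1\le z(1-z)F^2\,\frac{d-2+4z}{d+2}.
$$
Moreover $\eta\ge1-b=2z/(1+z)$. Hence
$$
 \kappa_2\le\frac{(1-z_0^2)(d-2+4z_0)}{2(d+2)(d-z_0)^2}.
$$
For $d\ge3$ and $z\ge0$,
\begin{align*}
 4(d-z)^2-3d(1-z^2)(d-2+4z)
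 &=d^2(1+3z^2)+d(6-20z-6z^2+12z^3)+4z^2\\
 &\ge d(9-20z+3z^2+12z^3)\\
 &=\frac d9\bigl((3z-2)^2(12z+19)+5\bigr)>0.
\end{align*}
Thus $3\kappa_2<2/(d(d+2))$, and \eqref{eq:zeta} gives $\zeta_z<0$.
\end{proof}

\begin{proposition}[Mass transplantation]\label{prop:transplant}
For every base point $o$,
\begin{equation}\label{eq:transplant}
 \Tr(CD)\le\frac{g'(R)}d\,|\Omega|^2.
\end{equation}
The inequality is strict unless $\Omega=B_R$.
\end{proposition}

\begin{proof}
Since $|\Omega|=|B_R|$, Lemma~\ref{lem:monotone} gives
\begin{equation}\label{eq:bathtub}
 \int_{B_R}\mathcal M-\int_\Omega\mathcal M
 =\int_M(\chi_{B_R}-\chi_\Omega)\bigl(\mathcal M-\bar u(R)I\bigr)\succeq0.
\end{equation}
This matrix is positive definite unless $\Omega$ and $B_R$ differ by a null set. For a Lipschitz domain, the latter means $\Omega=B_R$.

Green's identity gives
$$
 \int_{B_R}\Tr\mathcal D=|\partial B_R|\,g(R)g'(R)=|\Omega|\,g'(R).
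$$
As $Q$ and $\widetilde Q$ have mean zero on $\Sph$, we obtain $\int_{B_R}\mathcal M=d^{-1}|\Omega|g'(R)I$.

Put $Z=\int_\Omega\eta Q$ and $\widetilde Z=\int_\Omega\eta\widetilde Q$, so that $\int_\Omega\mathcal M=D+\kappa_1Z+\kappa_2\widetilde Z$. Multiply \eqref{eq:bathtub} by $C$ and take the trace. By Lemma~\ref{lem:traces},
$$
 \Tr(CD)+\kappa_1\Tr(CZ)+\kappa_2\Tr(C\widetilde Z)\le\frac{g'(R)}d\,|\Omega|^2,
$$
with strict inequality unless $\Omega=B_R$.

It remains to show that the two extra terms are nonnegative. By \eqref{eq:isoclinic},
$$
 \Tr\bigl(Q(\xi)\widetilde Q(\theta)\bigr)=\frac1k\Tr\bigl(\widetilde Q(\xi)\widetilde Q(\theta)\bigr).
$$
Both $Z$ and $\widetilde Z$ are symmetric and trace-free, so \eqref{eq:C} gives
$$
 \Tr(CZ)=\Tr(Z^2)\ge0,\qquad
 \Tr(C\widetilde Z)=\Tr(Z\widetilde Z)=\frac1k\Tr(\widetilde Z^2)\ge0.
$$
This proves the proposition.
\end{proof}

\begin{theorem}[Reciprocal sum]\label{thm:sum}
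With $o$ chosen as in Proposition~\ref{prop:ritz},
\begin{equation}\label{eq:chain}
 \frac d{\tau_1(\Omega)}\ge\sum_{j=1}^d\frac1{\tau_j(\Omega)}\ge\Tr(D^{-1}P)
 \ge\frac{|\Omega|^2}{\Tr(CD)}\ge\frac d{g'(R)}.
\end{equation}
\end{theorem}

\begin{proof}
The first inequality holds because $\tau_1\le\tau_j$. The second and fourth are Propositions~\ref{prop:ritz} and~\ref{prop:transplant}.

For the third, apply the Cauchy--Schwarz inequality to $CP^{-1/2}$ and $P^{1/2}D^{-1/2}$. By Theorem~\ref{thm:HS},
$$
 \bigl(\Tr(CD^{-1/2})\bigr)^2\le\Tr(CP^{-1}C)\Tr(D^{-1}P)\le|\Omega|\Tr(D^{-1}P).
$$
In an orthonormal eigenbasis of $D$, the diagonal entries of $C/|\Omega|$ are nonnegative and sum to one. Jensen's inequality for $t\mapsto t^{-1/2}$ gives
$$
 \bigl(\Tr(CD^{-1/2})\bigr)^2\ge\frac{|\Omega|^3}{\Tr(CD)}.
$$
The third inequality follows from these two estimates.
\end{proof}

Together with Proposition~\ref{prop:ball}, this proves \eqref{eq:main-sum} and \eqref{eq:main-max}.

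\section{Rigidity of geodesic balls}\label{sec:rigidity}

\begin{theorem}[Spectral rigidity]\label{thm:rigidity}
Geodesic balls give equality in \eqref{eq:main-sum} and \eqref{eq:main-max}. For every other domain both inequalities are strict.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:ball}. If $\Omega$ is not a geodesic ball, Proposition~\ref{prop:transplant} shows that the last inequality in \eqref{eq:chain} is strict.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. In particular, a geodesic ball is determined among bounded connected Lipschitz domains, up to isometry, by its volume and the single number $\lambda_1^+$.

The remainder in \eqref{eq:div} gives a second rigidity theorem. It is the hyperbolic form of the P\'olya--Szeg\H{o} inequality for the polarization of a conductor; see \cite{Schiffer,KM} for the Euclidean case.

\begin{theorem}[Polarization]\label{thm:polarization}
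For every base point $o$, we have $\Tr P\ge|\Omega|$. Equality holds exactly when $\Omega$ is a geodesic ball centred at $o$.
\end{theorem}

\begin{proof}
By density and Fatou's lemma, \eqref{eq:div} extends to all $v\in H^1(M;\R^d)$. So does \eqref{eq:radial}, because \eqref{eq:W} gives the Hardy inequality $\int_MW|v|^2\le\int_M|\nabla v|^2$, and $H^2+\Lambda_1$ is bounded by a constant multiple of $W$.

Take $v_i=S\psi_i$. In $\Omega$ we have $v=g\theta$, and hence $\dv X_v=1$. Therefore
$$
 \Tr P=\int_M|\nabla v|^2\ge|\Omega|+\int_{M\setminus\Omega}(\dv X_v)^2+\int_M\mathcal R|\beta|^2.
$$

Suppose that $\Tr P=|\Omega|$. Then $\beta=0$ and $\alpha'+H\alpha=\chi_\Omega$. Since $v=\alpha\theta$, we have $|\nabla v|^2=|\nabla\alpha|^2+\Lambda_1\alpha^2$. Comparison with \eqref{eq:radial} shows that $\alpha$ is radial. Thus $\chi_\Omega$ is radial, and $\Omega$ is a ball or a spherical shell centred at $o$. In the cavity of a shell, uniqueness for the Dirichlet problem would give $v=g\theta$ and $\dv X_v=1$. This contradicts $\dv X_v=\chi_\Omega$, so $\Omega$ is a ball.

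Conversely, if $\Omega=B_R$, then $v=g(R)J(R)J^{-1}\theta$ outside $\Omega$. Hence
$$
 \Tr P=|\partial B_R|\,g(R)\bigl(g'(R)+H(R)g(R)\bigr)=|B_R|,
$$
as required.
\end{proof}

\begin{remark}[Positive curvature]
The theorems above do not cover the round sphere. There the trace of $\mathcal D$ increases with $r$ near $o$, so the transplantation in Section~\ref{sec:spectral} goes in the wrong direction. We do not know whether spherical caps minimise $\lambda_1^+$ at fixed volume in dimensions $d\ge3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A. R. Aithal and G. Santhanam, \emph{Sharp upper bound for the first non-zero Neumann eigenvalue for bounded domains in rank-1 symmetric spaces}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3955--3965.

\bibitem{AKMP} K. Ando, H. Kang, Y. Miyanishi and M. Putinar, \emph{Geometric analysis on spaces of harmonic fields}, arXiv:2612.49808.

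\bibitem{AKMU} K. Ando, H. Kang, Y. Miyanishi and E. Ushikoshi, \emph{The first Hadamard variation of Neumann--Poincar\'e eigenvalues on the sphere}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1073--1080.

\bibitem{BBB} L. B\'erard-Bergery and J.-P. Bourguignon, \emph{Laplacians and Riemannian submersions with totally geodesic fibres}, Illinois J. Math. \textbf{26} (1982), 181--200.

\bibitem{BS} Binoy and G. Santhanam, \emph{Sharp upperbound and a comparison theorem for the first nonzero Steklov eigenvalue}, J. Ramanujan Math. Soc. \textbf{29} (2014), 133--154.

\bibitem{CS} M. J. Colbrook and S. Sadeghi, \emph{A sharp isoperimetric inequality for the Neumann--Poincar\'e operator in every dimension}, arXiv:2608.20466.

\bibitem{GWZ} H. Gluck, F. Warner and W. Ziller, \emph{The geometry of the Hopf fibrations}, Enseign. Math. \textbf{32} (1986), 173--198.

\bibitem{Grieser} D. Grieser, \emph{The plasmonic eigenvalue problem}, Rev. Math. Phys. \textbf{26} (2014), 1450005.

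\bibitem{HLT} Y. He, Y. Li and Q. Tang, \emph{A proof of the Ashbaugh--Benguria conjecture for reciprocal sums of Neumann eigenvalues}, preprint, 2026.

\bibitem{KM} H. Kang and G. W. Milton, \emph{Solutions to the P\'olya--Szeg\"o conjecture and the weak Eshelby conjecture}, Arch. Ration. Mech. Anal. \textbf{188} (2008), 93--116.

\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, \emph{Poincar\'e's variational problem in potential theory}, Arch. Ration. Mech. Anal. \textbf{185} (2007), 143--184.

\bibitem{MT} M. Mitrea and M. Taylor, \emph{Boundary layer methods for Lipschitz domains in Riemannian manifolds}, J. Funct. Anal. \textbf{163} (1999), 181--251.

\bibitem{MS} Y. Miyanishi and T. Suzuki, \emph{Eigenvalues and eigenfunctions of double layer potentials}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8037--8059.

\bibitem{Schiffer} M. Schiffer, \emph{Sur la polarisation et la masse virtuelle}, C. R. Acad. Sci. Paris \textbf{244} (1957), 3118--3121.

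\bibitem{Weinberger} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}

\end{document}
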